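\documentclass[11pt, letterpaper]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{nota-non}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\rx}{\rtimes_\lambda}
\newcommand{\vx}{\mathbin{\overline{\rtimes}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
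\DeclareMathOperator{\FC}{FC}
\DeclareMathOperator{\FCH}{FCH}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}

\title[Central elements and simplicity of crossed products]{Central elements and simplicity of crossed products by FC-hypercentral groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we show that the crossed product of an arbitrary C*-algebra by a minimal action of an FC-hypercentral group is simple exactly when its multiplier algebra has trivial center, and that central multipliers detect every non-zero ideal. In particular, the obstruction to simplicity that Geffen and Ursu located in the injective envelope of a unital algebra $A$ can always be found in $A$ itself, with no approximation and no separability assumption. The same criterion decides primality for minimal actions of all discrete groups. The simplicity criterion also holds in every quotient of the universal crossed product, and in this form it characterizes FC-hypercentral groups. For non-minimal actions, we find the optimal constants in the approximate criterion of Geffen and Ursu.
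\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let a discrete group $G$ act on a C*-algebra $A$. For the reduced crossed product $A \rx G$ to be simple, the action must be minimal, and it is an old problem to determine what else is required. For commutative $A$, we refer to the work of Kawabe \cite{Kaw} and of Bray and Kennedy \cite{BrayK}. For noncommutative $A$, the classical theorems of Elliott \cite{Ell}, Kishimoto \cite{Kis81}, and Olesen and Pedersen \cite{OP82} give sufficient conditions in terms of outerness, and Kennedy and Schafhauser \cite{KS} gave a characterization under a cohomological hypothesis.

Our starting point is the theorem of Geffen and Ursu \cite[Theorem~B]{GU} on minimal actions of FC-hypercentral groups on unital C*-algebras. It says that simplicity fails precisely when some $r \neq e$ with finite conjugacy class is implemented, on a central corner of the injective envelope $I(A)$, by a unitary fixed by the centralizer of $r$. For separable $A$, they translate this into the existence of an approximately invariant multiplier of an approximately invariant ideal which approximately implements $r$. Kennedy, Kroell, and Sehnem \cite{KKS} went on to characterize the ideal intersection property for all actions of FC-hypercentral groups, and primality for all groups. Their conditions are phrased in terms of $I(A)$, of the same approximations, or of derivations on hereditary subalgebras. A characterization by an averaging property appears in \cite{AKN}.

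We show that for minimal actions all of these intermediaries can be removed: the unitary can be taken in $A$, or in $M(A)$ if there is no unit. We first name the conditions involved. As in \cite{GU}, they describe the \emph{failure} of simplicity.

\begin{nota-non}
We call $(p,u,r)$ an \emph{exact triple} if $r \in G \setminus \{e\}$, $p$ is a non-zero central projection in $M(A)$, $u$ is a unitary in $M(A)p$, and
\begin{enumerate}
\item $p$ and $u$ are fixed by the centralizer $C_G(r)$;
\item $r$ acts by $\Ad u$ on $Ap$;
\item the finite partial sums of $\sum_{s \in G/C_G(r)} s \cdot p$ are bounded in norm.
\end{enumerate}
The action has characterization (C0) if an exact triple exists. It has characterization (C1) if there are $r \neq e$ with finite conjugacy class, a non-zero central projection $p \in I(A)$, and a unitary $u \in I(A)p$, satisfying (1) and (2) with $I(A)$ in place of $A$.
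\end{nota-non}

Characterization (C1) is the one used in \cite{GU}. For a minimal action on a unital algebra, condition (3) just says that $r$ has finite conjugacy class (Lemma~\ref{lem:classsum}), so that (C0) is (C1) with $I(A)$ replaced by $A$. Without a unit, (C1) no longer characterizes non-simplicity (Example~\ref{ex:heisenberg}), and (3) is the correct substitute. Our main result is the following.

\begin{thmintro}[Theorem~\ref{thm:main}]\label{intro:A}
Let $G$ be an FC-hypercentral group acting minimally on a C*-algebra $A$, which need not be unital or separable. The following are equivalent:
\begin{enumerate}
\item $A \rx G$ is not simple;
\item $M(A \rx G)$ has non-trivial center;
\item the action has characterization \textup{(C0)}.
\end{enumerate}
Moreover, every non-zero ideal of $A \rx G$ contains $w(A \rx G)$ for some non-zero central multiplier $w$. In particular, if $A$ is unital, every non-zero ideal contains a non-zero central element.
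\end{thmintro}

For abelian groups, the equivalences go back to Olesen and Pedersen \cite{OP80}, and for finite groups, the equivalence of (1) and (2) is contained in the work of Rieffel \cite{Rie}. The equivalence of (1) and (3) is in \cite[Section~8.1]{GU} when $A$ is simple, and either $A$ is unital or $G$ is an FC-group. The difficulty in the general case is that $\Prim A$ can be far from Hausdorff, so that an automorphism can be inner on $I(A)$ without being inner on any ideal of $A$. This really does obstruct such a theorem for other groups. In Example~\ref{ex:BS}, a metabelian group acts minimally on a unital separable algebra, with no non-trivial element inner on any non-zero ideal, and yet the crossed product is not simple.

The proof of Theorem~\ref{intro:A} uses neither injective envelopes nor pseudo-expectations. We look instead at the support projection of an ideal in $A^{**} \vx G$. Its expectation onto $A^{**}$ defines an invariant lower semicontinuous function on $\Prim A$, which is constant by minimality. A Dini argument then forces \emph{every} Fourier coefficient of the support to be a multiplier of $A$. This step works for all groups, and sharpens \cite[Theorem~C]{GU}.

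\begin{thmintro}[Theorem~\ref{thm:prime}]\label{intro:B}
Let $G$ be any discrete group acting minimally on a C*-algebra $A$. Then $A \rx G$ is not prime if and only if $M(A \rx G)$ has non-trivial center, if and only if the action has characterization \textup{(C0)}.
\end{thmintro}

In ring theory, Jespers \cite{Jes} proved that a unital ring graded by a hypercentral group is simple exactly when it is graded simple and its center is a field. We obtain the C*-algebraic counterpart, and determine the groups for which it holds. By a \emph{$G$-grading} of a C*-algebra $D$, we mean closed subspaces $(D_g)_{g \in G}$ with dense span, not necessarily linearly independent, such that $D_gD_h \subseteq D_{gh}$ and $D_g^* = D_{g^{-1}}$. It is \emph{minimal} if $D_e$ has no non-trivial ideal $J$ with $D_gJD_g^* \subseteq J$ for all $g$.

\begin{thmintro}[Theorem~\ref{thm:quotients}]\label{intro:C}
For a discrete group $G$, the following are equivalent:
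\begin{enumerate}
\item $G$ is FC-hypercentral.
\item For every minimal action of $G$ on a C*-algebra $A$, every quotient $D$ of the universal crossed product $A \rtimes G$ with $Z(M(D)) = \C$ is simple.
\item Every C*-algebra $D$ with a minimal $G$-grading and $Z(M(D)) = \C$ is simple.
\end{enumerate}
\end{thmintro}

For minimal actions, this strengthens the theorem of Echterhoff \cite{Ech} that prime ideals in these crossed products are maximal. It also contains the simplicity criterion of B\'edos and Omland \cite{BO} for twisted group C*-algebras of FC-hypercentral groups. The converse direction needs quotients of the universal crossed product. For the reduced crossed product alone, the criterion holds for further groups when $A$ is unital (Corollary~\ref{cor:cstarsimple}), and we do not determine all such groups.

Finally, we turn to non-minimal actions. Here one asks for the \emph{intersection property}, meaning that every non-zero ideal of $A \rx G$ meets $A$, and exact unitaries on ideals need not exist (Example~\ref{ex:BS}). Following \cite{GU}, consider an element $r \neq e$ with finite conjugacy class, a non-zero $r$-invariant ideal $J \subseteq A$ such that $J \cap s \cdot J$ is essential in $J$ and in $s \cdot J$ for each $s \in C_G(r)$, and a unitary $u \in M(J)$. We call $(J,u,r)$ an \emph{approximate triple}, with errors
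\[ \varepsilon_1 = \norm{\alpha_r|_J - (\Ad u)|_J}, \qquad \varepsilon_2 = \sup_{s \in C_G(r)} \norm{s \cdot u - u}, \]
where $s \cdot u - u$ is computed in $M(J \cap s \cdot J)$. The criteria of both \cite{GU} and \cite{KKS} require
\begin{equation}\label{eq:old}
2\sqrt{2 - \sqrt{4 - \varepsilon_1^2}} + \varepsilon_2 < \sqrt{2}.
\end{equation}

\begin{thmintro}[Theorem~\ref{thm:constants} and Proposition~\ref{prop:optimal}]\label{intro:D}
Any action admitting an approximate triple with
\begin{equation}\label{eq:new}
\varepsilon_1^2 + \varepsilon_2^2 < 4 \quad \text{and} \quad \varepsilon_2 < \sqrt{3}
\end{equation}
has characterization \textup{(C1)}, with the same element $r$. Consequently, an action of an FC-group on a separable C*-algebra fails the intersection property if and only if it admits such a triple. The region \eqref{eq:new} is optimal, already for finite abelian groups acting on matrix algebras.
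\end{thmintro}

\section{Preliminaries}

\subsection{Ideals and central multipliers}

Groups are discrete unless stated otherwise, and ideals are closed and two-sided. We write an action as $\alpha_g(a)$ or $g \cdot a$. An action of $\Gamma$ on $B \neq 0$ is \emph{minimal}, or $B$ is \emph{$\Gamma$-simple}, if $0$ and $B$ are the only invariant ideals. We abbreviate $Z(M(B))$ to $ZM(B)$, and identify it with $C_b(\Prim B)$ by the Dauns--Hofmann theorem. Approximate units are increasing nets of positive contractions.

We use two standard facts without comment. First, if $a \geq 0$ and $\dist(a,I) \leq \varepsilon$ for an ideal $I$, then $(a - \varepsilon)_+ \in I$. Second, a non-zero ideal in the closure of a directed union of C*-algebras has non-zero intersection with one of them.

\begin{definition}
An action of $\Gamma$ on $B$ has the \emph{central intersection property} if every non-zero $\Gamma$-invariant ideal of $B$ contains $wB$ for some non-zero $w \in ZM(B)^\Gamma$.
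\end{definition}

Replacing $w$ by $w^*w$, we may always take $w$ positive. If $G$ acts on $A$ and $N \subseteq G$ is normal, then $G$ acts on $A \rx N$ by conjugation with the canonical unitaries $\lambda_g$. For normal subgroups $N \subseteq N'$, the inclusion $A \rx N \subseteq A \rx N'$ is non-degenerate, and
\begin{equation}\label{eq:centers}
ZM(A \rx N)^G \subseteq ZM(A \rx N')^G.
\end{equation}
If $n = [N' : N]$ is finite, then the canonical conditional expectation $E_N \colon A \rx N' \to A \rx N$ satisfies
\begin{equation}\label{eq:PP}
x \leq nE_N(x) \quad \text{for all } x \geq 0.
\end{equation}
Indeed, in the regular representation $E_N(x) = \frac1n \sum_{j=0}^{n-1} V^jxV^{-j}$, where $V$ acts on the $n$ cosets of $N$ by the $n$ different $n$-th roots of unity.

\subsection{Supports of ideals}\label{sec:supports}

The algebra $A \rx G$ and its multiplier algebra sit inside the von Neumann crossed product $A^{**} \vx G$. Let $E \colon A^{**} \vx G \to A^{**}$ be the canonical faithful normal conditional expectation. An element $x$ is determined by its coefficients $x_g = E(x\lambda_g^*)$, and $E(xx^*) = \sum_g x_gx_g^*$.

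Let $N \subseteq G$ be normal, and let $I$ be a $G$-invariant ideal of $A \rx N$. An approximate unit of $I$ converges strongly to a projection $z \in A^{**} \vx N$, which we call the \emph{support} of $I$. The support of the intersection of two such ideals is the product of their supports. Since $z$ commutes with $A$ and with every $\lambda_s$, we have
\begin{equation}\label{eq:coeffs}
az_g = z_g\alpha_g(a), \qquad s \cdot z_g = z_{sgs^{-1}}, \qquad \sum_{g \in G} z_gz_g^* = z_e \leq 1
\end{equation}
for all $a \in A$ and $s,g \in G$.

\subsection{FC-hypercentral groups}

Let $\FC(G)$ be the normal subgroup of elements with finite conjugacy class. Put $F_0 = \{e\}$, define $F_{\xi+1}$ by $F_{\xi+1}/F_\xi = \FC(G/F_\xi)$, and take unions at limit ordinals. The union of all the $F_\xi$ is the \emph{FC-hypercenter} $\FCH(G)$. It is amenable, and every non-trivial conjugacy class of $G/\FCH(G)$ is infinite. The group is \emph{FC-hypercentral} if $G = \FCH(G)$, and an \emph{FC-group} if $G = \FC(G)$. Our inductions will move through the following two kinds of steps.

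\begin{lemma}\label{lem:step}
Let $N \subsetneq \FCH(G)$ be a normal subgroup of $G$. There is a normal subgroup $N'$ of $G$ with $N \subsetneq N' \subseteq \FCH(G)$ such that either
\begin{enumerate}
\item $N'/N$ is finite, or
\item $N'/N \cong \Z^d$, and $N'/N$ is central in $H/N$ for some finite index subgroup $H \subseteq G$ containing $N'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The least ordinal $\xi$ with $F_\xi \not\subseteq N$ is a successor. Hence, for $r \in F_\xi \setminus N$, the element $rN$ has finitely many conjugates in $G/N$. They generate a finitely generated normal subgroup $L \subseteq \FCH(G)/N$, whose centralizer $H/N$ has finite index in $G/N$. If $L$ is finite, take $N'/N = L$. Otherwise, the center of $L$ has finite index in $L$, so it is an infinite finitely generated abelian group. Let $N'/N$ be its subgroup of $m$-th powers, where $m$ is the order of its torsion subgroup.
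\end{proof}

\section{Semicontinuous central elements}

The aim of this section is to show that certain elements of a bidual are multipliers. The idea of using semicontinuity for this purpose is borrowed from Olesen and Pedersen's treatment of derivations \cite{OP74}. Representations of $B$ are always extended normally to $B^{**}$.

\begin{lemma}\label{lem:dini}
Let $(x_i)$ be a bounded increasing net of positive elements of $M(B)$ whose strong limit $x \in B^{**}$ is central. Let $c = \norm{x}$ and $\varepsilon > 0$. Then the irreducible representations $\pi$ with $\pi(x) > c - \varepsilon$ form the spectrum of a non-zero ideal $J_\varepsilon \subseteq B$, and
\[ \lim_i \norm{a^*(c - x_i)a} \leq \varepsilon \norm{a}^2 \quad \text{for all } a \in J_\varepsilon. \]
\end{lemma}

\begin{proof}
For irreducible $\pi$, the operator $\pi(x)$ is the scalar $\sup_i \norm{\pi(x_i)}$. This is a lower semicontinuous function on $\Prim B$ with supremum $\sup_i \norm{x_i} = c$, which gives the first claim.

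Let $a \in J_\varepsilon$. The elements $y_i = a^*(c - x_i)a$ form a decreasing net in $B_+$. Put $d = \lim_i \norm{y_i}$, and let $S$ be the compact convex set of positive functionals on $B$ of norm at most one. The sets $\{\varphi \in S : \varphi(y_i) \geq d\}$ are compact, non-empty, and decreasing. Thus the upper semicontinuous affine function $F(\varphi) = \lim_i \varphi(y_i)$ takes a value at least $d$. By Bauer's maximum principle, it does so at an extreme point of $S$, that is, at $0$ or at a pure state. If $\varphi$ is pure with GNS representation $\pi$, then $F(\varphi) = (c - \pi(x))\varphi(a^*a)$. Either $\pi(a) = 0$ or $\pi(x) > c - \varepsilon$, so $d \leq \varepsilon\norm{a}^2$.
\end{proof}

\begin{corollary}\label{cor:dini}
In Lemma~\ref{lem:dini}, assume that a group $\Gamma$ acts minimally on $B$ and fixes $x$. Then $x = c1$, and $x_i \to x$ strictly.
\end{corollary}

\begin{proof}
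Each $J_\varepsilon$ is invariant, so it equals $B$. Hence $\norm{(c - x_i)a}^2 \leq c\norm{a^*(c - x_i)a} \to 0$ for every $a \in B$.
\end{proof}

The next two consequences are equivariant versions of results of Rieffel \cite{Rie} on finite groups and of Izumi \cite{Izu} on inclusions of finite index.

\begin{lemma}\label{lem:split}
Let $B$ be $\Gamma$-simple, and let $H \subseteq \Gamma$ have finite index. Then $B$ is a finite direct sum of $H$-simple ideals.
\end{lemma}

\begin{proof}
Let $g_1 = e, g_2, \dots, g_n$ represent the left cosets of $H$. Let $I$ be a non-zero $H$-invariant ideal, with approximate unit $(h_i)$ converging strongly to $q \in B^{**}$. By Corollary~\ref{cor:dini}, $\sum_k g_k \cdot q$ is a scalar $c \geq 1$, and $\sum_k g_k \cdot h_i \to c$ strictly. As $0 \leq q - h_i \leq c - \sum_k g_k \cdot h_i$, we get $h_ia \to qa$ in norm for every $a \in B$. So $q \in ZM(B)^H$, and $I = qB$ is a direct summand. Since $\sum_k g_k \cdot q \geq 1$ for each such $q$, at most $n$ of them can be pairwise orthogonal. A largest pairwise orthogonal family gives the decomposition.
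\end{proof}

\begin{lemma}\label{lem:index}
Let $B \subseteq B'$ be a non-degenerate $\Gamma$-equivariant inclusion, with an equivariant conditional expectation $F \colon B' \to B$ such that $y \leq nF(y)$ for all $y \geq 0$. Let $I \subseteq B'$ be a non-zero invariant ideal, and let $q \in (B')^{**}$ be the unit of $I^{**}$. Then there is a non-zero invariant ideal $J \subseteq B$ such that $Jq \subseteq I$ and $a \mapsto aq$ is injective on $J$.
\end{lemma}

\begin{proof}
Let $(h_i)$ be an approximate unit of $I$. The elements $x_i = F(h_i)$ increase to $x = F^{**}(q)$, which is central in $B^{**}$ and invariant, and $c = \norm{x} \geq 1/n$. Let $J$ be the ideal given by Lemma~\ref{lem:dini} for $\varepsilon = 1/(2n)$. For $a \in J$, we have
\[ \norm{qa - h_ia}^2 \leq \norm{a^*(q - h_i)a} \leq n\norm{a^*(x - x_i)a} \leq n\norm{a^*(c - x_i)a}, \]
and the limit of the right-hand side is at most $\frac12\norm{a}^2$. So the *-homomorphism $J \to B'q/I$ given by $a \mapsto aq + I$ has norm less than one, and is therefore zero. Finally, if $a \in J$ and $aq = 0$, then $ax = 0$. As $\pi(x) > 0$ on the spectrum of $J$, this gives $a = 0$.
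\end{proof}

\section{Primality for minimal actions}

In this section, $G$ is an arbitrary group acting minimally on $A$. To prove Theorem~\ref{intro:B}, we first turn an exact triple into a central multiplier, and then extract an exact triple from the support of an ideal.

\begin{lemma}\label{lem:classsum}
Let $(p,u,r)$ be an exact triple, and let $N$ be a normal subgroup containing $r$. Then
\begin{equation}\label{eq:classsum}
w = \sum_{s \in G/C_G(r)} (s \cdot u)^*\lambda_{srs^{-1}}
\end{equation}
converges strictly to a non-scalar element of $ZM(A \rx N)^G$. If $A$ is unital, then $r \in \FC(G)$.
\end{lemma}

\begin{proof}
Write $p_s = s \cdot p$ and $w_s = \lambda_s(u^*\lambda_r)\lambda_s^*$, so that $w_s$ is the summand in \eqref{eq:classsum}. Both depend only on the coset of $s$. By Corollary~\ref{cor:dini}, $\sum_s p_s$ converges strictly. If $A$ is unital, this is norm convergence, so there are only finitely many cosets.

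Since $r$ acts by $\Ad u$ on $Ap$, the element $u^*\lambda_r$ commutes with $A$. Hence each $w_s$ is a contraction commuting with $M(A)$, and $w_s = w_sp_s$. Let $S$ be a finite set of cosets. Cutting by the minimal projections of the commutative algebra $C^*(1, p_s : s \in S)$ gives
\[ \Big(\sum_{s \in S} w_s\Big)^*\Big(\sum_{s \in S} w_s\Big) \leq \Big(\sum_{s \in S} p_s\Big)^2. \]
Thus the partial sums of \eqref{eq:classsum} are bounded, and $\|\sum_{s \in S} w_sa\| \leq \|\sum_{s \in S} p_sa\|$ for $a \in A$. It follows that they converge strictly. The limit commutes with $A$, and it commutes with each $\lambda_g$ because conjugation permutes the summands. It is not a scalar, as $E(w\lambda_r^*) = u^*$.
\end{proof}

\begin{proposition}\label{prop:coefficients}
Let $N \subseteq G$ be normal, and let $z$ be the support of a $G$-invariant ideal $I \subseteq A \rx N$.
\begin{enumerate}
\item The coefficient $z_e$ is a scalar, and $z_g \in M(A)$ for every $g \in G$.
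\item If $r \neq e$ and $z_r \neq 0$, then there is an exact triple $(p,u,r)$ for which the multiplier $w$ in \eqref{eq:classsum} satisfies $wI \neq 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(h_i)$ be an approximate unit of $I$. The elements $E(h_i) \in A$ increase to $z_e$, which is central and invariant by \eqref{eq:coeffs}. By Corollary~\ref{cor:dini}, $z_e$ is a scalar and the convergence is strict. For $a \in A$ and $g \in G$, the Schwarz inequality gives
\[ \norm{az_g - aE(h_i\lambda_g^*)}^2 \leq \norm{E(a(z - h_i)^2a^*)} \leq \norm{a(z_e - E(h_i))a^*} \to 0. \]
So $Az_g \subseteq A$, and $z_gA \subseteq A$ as well by \eqref{eq:coeffs}. This proves (1).

By \eqref{eq:coeffs}, the elements $f_g = z_gz_g^*$ lie in $ZM(A)$ and satisfy $s \cdot f_g = f_{sgs^{-1}}$ and $\sum_g f_g \leq 1$. We claim that the non-zero points in the spectrum of $f_r$ are isolated. Fix an irreducible representation $\pi$ of $A$. The scalars $\pi(f_g)$ are summable, so $X = \{0\} \cup \{\pi(f_g) : g \in G\}$ is a compact set which can only accumulate at $0$. Let $\psi(t) = \dist(t,X)$, so that $0 \leq \psi(t) \leq t$ for $t \geq 0$. By Corollary~\ref{cor:dini}, $\sum_g \psi(f_g)$ is a scalar, and applying $\pi$ shows that it is zero. Hence $\psi(f_r) = 0$, and the spectrum of $f_r$ is contained in $X$, as claimed.

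The spectral projection $p$ of $f_r$ at the point $\norm{f_r}$ is therefore a non-zero element of $ZM(A)$. Set $u = \norm{z_r}^{-1}z_r^*p$. By \eqref{eq:coeffs}, $p$ and $u$ are fixed by $C_G(r)$, and $ua = \alpha_r(a)u$ for all $a \in A$. This relation and its adjoint show that the projection $uu^*$ is central. It is equivalent to the central projection $u^*u = p$, so $uu^* = p$. Thus $u$ is a unitary in $M(A)p$ implementing $r$ on $Ap$. Moreover, $\norm{f_r}\sum_{s \in G/C_G(r)} s \cdot p \leq \sum_g f_g \leq 1$. So $(p,u,r)$ is an exact triple. Finally,
\[ E(wz) = \sum_{s \in G/C_G(r)} s \cdot (u^*z_r^*) = \norm{z_r}\sum_{s \in G/C_G(r)} s \cdot p \neq 0. \]
Hence $wz \neq 0$, which means that $wI \neq 0$.
\end{proof}

\begin{theorem}\label{thm:prime}
Let $G$ act minimally on a C*-algebra $A$. The following are equivalent:
\begin{enumerate}
\item $A \rx G$ is not prime;
\item $ZM(A \rx G) \neq \C$;
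\item there is an exact triple.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:classsum} gives (3)$\implies$(2). If (2) holds, there are non-zero central multipliers with product zero, and these give two non-zero orthogonal ideals. So (2)$\implies$(1). If (1) holds, two non-zero orthogonal ideals have non-zero orthogonal supports, so one obtains a support $z$ which is not a scalar. Since $z_e$ is a scalar, $z_r \neq 0$ for some $r \neq e$, and Proposition~\ref{prop:coefficients} gives (3).
\end{proof}

\section{Ideals and simplicity for FC-hypercentral groups}

A proper ideal may well have support $1$, so the previous section does not by itself say anything about simplicity. We now prove Theorem~\ref{intro:A} by carrying the central intersection property up through the FC-hypercenter. The finite steps are handled by Lemma~\ref{lem:index}. In an infinite cyclic step, there is a dichotomy: either a central multiplier lets us split off a circle, or the dual action fixes all the relevant supports.

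\begin{lemma}\label{lem:permanence}
Let $\Gamma$ act on $B$.
\begin{enumerate}
\item Let $B \subseteq B'$ be as in Lemma~\ref{lem:index}, and assume that $ZM(B)^\Gamma$ commutes with $B'$. If $B$ has the central intersection property, then so does $B'$.
\item If $H \subseteq \Gamma$ has finite index, then $B$ has the central intersection property for $\Gamma$ if and only if it has it for $H$.
\item If $B$ has the central intersection property and $J$ is an invariant ideal, then $J$ has it, and so does $C(\T,J)$ with the pointwise action.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given a non-zero invariant ideal $I \subseteq B'$, let $q$ and $J$ be as in Lemma~\ref{lem:index}, and choose $w \in ZM(B)^\Gamma$ with $0 \neq wB \subseteq J$. Then $wq$ is a non-zero invariant central element of $(B')^{**}$. We have $wqB \subseteq I$, and so $wqB' \subseteq I$ by non-degeneracy. In particular, $wq$ is a multiplier.

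(2) To pass from $H$ to $\Gamma$, sum the finitely many translates of a positive $H$-fixed central multiplier. Conversely, let $B' = C(\Gamma/H, B)$ with the action $(g \cdot f)(x) = g \cdot f(g^{-1}x)$. It contains $B$ as the constant functions, and (1) applies with $F$ given by averaging. A non-zero $H$-invariant ideal $I \subseteq B$ gives the $\Gamma$-invariant ideal $\{f : f(gH) \in g \cdot I \text{ for all } g\}$ of $B'$. If $w \in ZM(B')^\Gamma$ is non-zero and multiplies $B'$ into this ideal, then $w(H) \in ZM(B)^H$ is non-zero and multiplies $B$ into $I$.

(3) Let $I \subseteq J$ be a non-zero invariant ideal, and choose $w \in ZM(B)^\Gamma$ positive with $0 \neq wB \subseteq I$. Its restriction to $J$ is non-zero, since $w^2B \neq 0$. Next, $\Prim C(\T,J) = \T \times \Prim J$, so a non-zero invariant ideal of $C(\T,J)$ contains $C_0(O,I)$ for a non-empty open set $O$ and a non-zero ideal $I \subseteq J$, which we may enlarge to be invariant. Now use $f \otimes w$, with $0 \neq f \in C_0(O)$.
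\end{proof}

\begin{lemma}\label{lem:cyclic}
Let $H$ act minimally on $A$, and let $N \subseteq N'$ be normal subgroups of $H$ such that $N'/N \cong \Z$ is central in $H/N$. If the action of $H$ on $A \rx N$ has the central intersection property, then so does the action on $A \rx N'$.
\end{lemma}

\begin{proof}
Write $B = A \rx N$ and $B' = A \rx N'$. The quotient map $N' \to \Z$ gives a dual action $\gamma$ of $\T$ on $B'$ with fixed point algebra $B$. It commutes with $H$, since $N'/N$ is central in $H/N$. We say that a multiplier $x$ has \emph{degree} $k$ if $\gamma_\zeta(x) = \zeta^kx$ for all $\zeta \in \T$. Let $I \subseteq B'$ be a non-zero $H$-invariant ideal.

\emph{Case 1: some $w \in ZM(B')^H$ of degree $k \neq 0$ satisfies $wI \neq 0$.} Passing to $w^*$ if necessary, assume $k \geq 1$. The ideal $L = \overline{\abs{w}B'}$ is invariant under $H$ and $\gamma$, and $I \cap L \supseteq wI \neq 0$. Its fixed point algebra under $\gamma$ is the $H$-invariant ideal $J = \overline{\abs{w}B}$ of $B$. The formula $v\abs{w}b = wb$ defines an $H$-fixed central unitary $v \in M(L)$ of degree $k$.

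Let $L_k \subseteq L$ be the fixed point algebra of the $k$-th roots of unity. The elements of $L$ of degree $mk$ are exactly those of $Jv^m$, so $L_k$ is the closed span of these spaces. The *-homomorphism $C(\T) \otimes J \to L_k$ given by $f \otimes b \mapsto f(v)b$ is therefore surjective. It is injective, because it intertwines $\gamma_\zeta$ with rotation by $\zeta^k$ and is injective on the fixed point algebra $J$. It is also $H$-equivariant. By Lemma~\ref{lem:permanence}(3), $L_k$ has the central intersection property.

Averaging over the $k$-th roots of unity gives an expectation $L \to L_k$ as in Lemma~\ref{lem:index}. An element of $ZM(L_k)^H$ commutes with $J$ and with $\lambda_g$ for $g \in N'$, hence with $L$. By Lemma~\ref{lem:permanence}(1), there is $y \in ZM(L)^H$ with $0 \neq yL \subseteq I$. Then $b \mapsto y(\abs{w}b)$ is a non-zero $H$-fixed central multiplier of $B'$ with range in $I$.

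\emph{Case 2: no such $w$ exists.} Choose a positive $a \in I$ of norm one, and put
\[ U = \{\zeta \in \T : \norm{\gamma_\zeta(a) - a} < \tfrac12\}, \qquad I_0 = \bigcap_{\zeta \in U} \gamma_\zeta(I). \]
Then $I_0 \subseteq I$ is an $H$-invariant ideal containing $(a - \frac12)_+$, so its support $z$ is non-zero. If $z_r \neq 0$ for some $r \in N' \setminus N$, then Proposition~\ref{prop:coefficients} gives a multiplier $w$ of the form \eqref{eq:classsum} with $wI_0 \neq 0$. All conjugates of $r$ lie in $rN$, so $w$ has non-zero degree, contrary to our assumption. Hence $z_g = 0$ for $g \notin N$, and $z$ is fixed by the normal extension of $\gamma$ to $A^{**} \vx N'$.

It follows that all the ideals $\gamma_\zeta(I_0)$ have the same support $z$, so any finitely many of them have non-zero intersection. Covering $\T$ by translates $\zeta_1U, \dots, \zeta_mU$, we obtain
\[ \bigcap_{\zeta \in \T} \gamma_\zeta(I) = \bigcap_{j=1}^m \gamma_{\zeta_j}(I_0) \neq 0. \]
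Averaging a non-zero positive element of this ideal over $\T$ shows that $I \cap B \neq 0$. By hypothesis, there is $y \in ZM(B)^H$ with $0 \neq yB \subseteq I$. By \eqref{eq:centers}, $y \in ZM(B')^H$, and $yB' \subseteq I$.
\end{proof}

\begin{proposition}\label{prop:hypercenter}
Let $G$ be any group acting minimally on $A$. Then the action of $G$ on $A \rx \FCH(G)$ has the central intersection property.
\end{proposition}

\begin{proof}
Consider the normal subgroups $N$ of $G$, contained in $\FCH(G)$, such that $A \rx N$ has the property. The trivial subgroup is one of them, by minimality. By \eqref{eq:centers}, the collection is closed under unions of chains, so it has a maximal element $N$. Suppose that $N \neq \FCH(G)$, and take $N'$ as in Lemma~\ref{lem:step}.

If $N'/N$ is finite, then $A \rx N'$ has the property by \eqref{eq:centers}, \eqref{eq:PP}, and Lemma~\ref{lem:permanence}(1). Otherwise, $N'/N \cong \Z^d$ is central in $H/N$. By Lemma~\ref{lem:split}, $A$ is a finite direct sum of $H$-simple ideals $A_j$. By Lemma~\ref{lem:permanence}(2) and (3), each $A_j \rx N$ has the property for $H$. Every subgroup between $N$ and $N'$ is normal in $H$, so $d$ applications of Lemma~\ref{lem:cyclic} give the property for each $A_j \rx N'$. Their direct sum $A \rx N'$ then has the property for $H$, and hence for $G$. In both cases, we contradict the maximality of $N$.
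\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be an FC-hypercentral group acting minimally on a C*-algebra $A$. Every non-zero ideal of $A \rx G$ contains $w(A \rx G)$ for some non-zero $w \in ZM(A \rx G)$. Moreover, $A \rx G$ is not simple if and only if $ZM(A \rx G) \neq \C$, if and only if there is an exact triple.
\end{theorem}

\begin{proof}
Every ideal of $A \rx G$ is $G$-invariant, so the first claim is Proposition~\ref{prop:hypercenter}. It shows that $A \rx G$ is simple if $ZM(A \rx G) = \C$. The remaining implications follow from Theorem~\ref{thm:prime}.
\end{proof}

\section{Quotients, gradings, and a converse}

The goal of this section is Theorem~\ref{intro:C}. A quotient of the crossed product has no canonical expectation onto $A$, so supports are no longer available. We replace them with an equivariant form of the compactness argument used for abelian groups in \cite{OP80} and \cite{Kis80}.

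\begin{lemma}\label{lem:compact}
Let $\Gamma$ act on $B$, commuting with a continuous action $\gamma$ of a compact group $K$. Assume that no non-trivial ideal of $B$ is invariant under both groups. Then every quotient of $B$ by a $\Gamma$-invariant ideal has the central intersection property for $\Gamma$.
\end{lemma}

\begin{proof}
For $P \in \Prim B$, let $P_\Gamma = \bigcap_{g \in \Gamma} g \cdot P$ be the largest $\Gamma$-invariant ideal contained in $P$. We first claim that, for any ideal $I$ and any closed set $C \subseteq K$,
\begin{equation}\label{eq:compact}
\bigcap_{k \in C} \gamma_k(I) \subseteq P \implies \gamma_k(I) \subseteq P \text{ for some } k \in C.
\end{equation}
Suppose the conclusion fails. For each $k \in C$, choose a positive $a_k \in \gamma_k(I)$ with $\norm{a_k + P} = 1$. Then $(a_k - \frac12)_+$ lies in $\gamma_l(I)$ for all $l$ in a neighborhood $U_k$ of $k$, so $\bigcap_{l \in U_k} \gamma_l(I) \not\subseteq P$. Finitely many of the $U_k$ cover $C$, and $P$ is prime, so the hypothesis fails too.

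Fix $P_0 \in \Prim B$, and put $Q = (P_0)_\Gamma$. The set $L = \{k \in K : \gamma_k(Q) \subseteq Q\}$ is a closed subsemigroup of a compact group, hence a subgroup. It is therefore the stabilizer of $Q$. Let $P \in \Prim B$. By hypothesis, $\bigcap_{k \in K} \gamma_k(Q) = 0 = \bigcap_{k \in K} \gamma_k(P_\Gamma)$. So \eqref{eq:compact} gives $k,l \in K$ with $\gamma_k(Q) \subseteq P_\Gamma$ and $\gamma_l(P_\Gamma) \subseteq Q$. For any such $k$ and $l$ we have $lk \in L$, and hence $P_\Gamma = \gamma_k(Q)$. Setting $\phi(P) = kL$ defines a $\Gamma$-invariant map $\phi \colon \Prim B \to K/L$. It is continuous, since \eqref{eq:compact} shows that the preimage of a closed set $C \subseteq K/L$ is the hull of $\bigcap_{kL \in C} \gamma_k(Q)$.

Now let $I_1 \subsetneq I_2$ be $\Gamma$-invariant ideals, and choose $P \in \Prim B$ containing $I_1$ but not $I_2$. The hull of $I_2$ is the preimage of the closed set $C = \{kL : I_2 \subseteq \gamma_k(Q)\}$. Take $f \in C(K/L)$ vanishing on $C$ with $f(\phi(P)) = 1$. Then $w = f \circ \phi$ is an element of $ZM(B)^\Gamma$ with $wB \subseteq I_2$ and $wB \not\subseteq I_1$. Its image in $M(B/I_1)$ is the required multiplier for $I_2/I_1$.
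\end{proof}

\begin{theorem}\label{thm:quotients}
The three conditions of Theorem~\ref{intro:C} are equivalent.
\end{theorem}

\begin{proof}
(1)$\implies$(2). As $G$ is amenable, universal and reduced crossed products agree. For a normal subgroup $N$, let $D(N)$ be the image of $A \rx N$ in $D$. We have
\begin{equation}\label{eq:trivial}
ZM(D(N))^G \subseteq ZM(D) = \C.
\end{equation}
The algebra $D(\{e\}) \cong A$ is $G$-simple, so Zorn's lemma gives a maximal normal subgroup $N$ for which $D(N)$ is $G$-simple. Suppose that $N \neq G$, and take $N'$ as in Lemma~\ref{lem:step}. We show that $D(N')$ is $G$-simple, which is a contradiction.

Let $R$ be the kernel of $A \rx N \to D(N)$, and let $R'$ be the closed span of the spaces $R\lambda_g$ for $g \in N'$. This is a $G$-invariant ideal of $A \rx N'$ with $E_N(R') = R$. Hence $B' = (A \rx N')/R'$ contains $D(N)$ non-degenerately, $E_N$ descends to an expectation $B' \to D(N)$, and $D(N')$ is an equivariant quotient of $B'$.

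If $N'/N$ is finite, then \eqref{eq:PP} passes to $B'$. In Lemma~\ref{lem:index}, we must have $J = D(N)$. So every invariant ideal of $B'$ is of the form $qB'$, for a projection $q \in ZM(B')^G$. The same then holds for $D(N')$, which is $G$-simple by \eqref{eq:trivial}.

Otherwise, $N'/N \cong \Z^d$ is central in $H/N$. The dual action of $\T^d$ descends to $B'$, commutes with $H$, and has fixed point algebra $D(N)$. By Lemma~\ref{lem:split}, $D(N)$ is a finite direct sum of $H$-simple ideals $q_jD(N)$. Since $N' \subseteq H$, the projections $q_j$ are central in $M(B')$. A non-zero ideal of $q_jB'$ invariant under $H$ and $\T^d$ meets $q_jD(N)$, so it is all of $q_jB'$. Applying Lemma~\ref{lem:compact} to each summand shows that $D(N')$ has the central intersection property for $H$, and hence for $G$. By \eqref{eq:trivial}, it is $G$-simple.

(2)$\implies$(1). Suppose that $\Lambda = G/\FCH(G)$ is non-trivial, and hence infinite. If $\Lambda$ is amenable, then $C^*_\lambda(\Lambda)$ is a quotient of $\C \rtimes G$ which has trivial center but admits a character, so (2) fails.

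If $\Lambda$ is not amenable, let it act by the shift on the simple algebra $A = \bigotimes_\Lambda M_2$. Represent $A$ by the GNS construction of an invariant pure product state, with implementing unitaries $U_g$. The algebra $D$ generated by $A$ and the $U_g$ is a quotient of $A \rtimes G$, and it has trivial center because it acts irreducibly. Consider $x = a_e + \sum_{g \in S} a_gU_g$, where $S \subseteq \Lambda \setminus \{e\}$ is finite and all coefficients lie in the tensor factors indexed by a finite set $T$. Choose $t \in \Lambda$ with $\{t\} \cup St$ disjoint from $T$. Let $p$ be the product of $\diag(1,0)$ in position $t$ and $\diag(0,1)$ in each position $gt$, $g \in S$. Then $p$ commutes with the coefficients, and $p(g \cdot p) = 0$ for $g \in S$. So $\norm{x} \geq \norm{pxp} = \norm{a_e}$. Thus the canonical expectation of $A \rtimes \Lambda$ factors through $D$, and therefore so does the regular representation. The resulting surjection $D \to A \rx \Lambda$ is not injective, because $U$ has an invariant vector and $\Lambda$ is not amenable. Again, (2) fails.

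(3)$\implies$(2). The images of the spaces $A\lambda_g$ form a minimal grading of $D$.

(2)$\implies$(3). We use the standard duality construction. Let $m_{s,t}$ be the matrix units of $\mathcal{K} = \mathcal{K}(\ell^2(G))$, and let $\rho$ be the right regular representation. Then $G$ acts by $\Ad(1 \otimes \rho)$ on the C*-algebra
\[ A = \overline{\operatorname{span}}\,\{D_{st^{-1}} \otimes m_{s,t} : s,t \in G\} \subseteq D \otimes \mathcal{K}. \]
The spaces $A(1 \otimes \rho_g)$ have dense span in $D \otimes \mathcal{K}$, which is thus a quotient of $A \rtimes G$. A non-zero invariant ideal of $A$ meets each corner $D_e \otimes m_{s,s}$ in $J \otimes m_{s,s}$, for one and the same non-zero ideal $J \subseteq D_e$. Multiplying by $D_g \otimes m_{g,e}$ and its adjoint gives $D_gJD_g^* \subseteq J$. Hence $J = D_e$, and the ideal contains an approximate unit of $A$. So the action is minimal. Since $ZM(D \otimes \mathcal{K}) \cong ZM(D) = \C$, the algebra $D \otimes \mathcal{K}$ is simple, and so is $D$.
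\end{proof}

\section{The non-minimal case}

We now prove Theorem~\ref{intro:D}. As in \cite{GU}, an approximate triple gives a unitary in the injective envelope that implements $r$ exactly. In place of averaging this unitary, we normalize it so that its failure to be invariant is a small central cocycle, and then take a logarithm.

We need the following facts from \cite[Sections~2, 4, and 6]{GU}, most of which are due to Hamana. An ideal $J \subseteq A$ determines a central projection $p \in I(A)$ with $M(J) \subseteq I(J) = I(A)p$, and an essential ideal of $J$ determines the same projection. The algebra $I(J)$ is monotone complete, and its center is $C(X)$ for an extremally disconnected space $X$. Suprema of bounded increasing nets are preserved by the maps $y \mapsto aya^*$. We also need their version of a lemma of Kadison and Ringrose \cite{KR}.

\begin{lemma}[{\cite[Lemma~6.12]{GU}}]\label{lem:KR}
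Let $\beta \in \Aut(J)$ satisfy $\norm{\beta - \id} = 2\sin\theta$, with $0 \leq \theta < \pi/2$. Then the extension of $\beta$ to $I(J)$ is $\Ad e^{ih}$ for some self-adjoint $h \in I(J)$ with $\norm{h} \leq \theta$.
\end{lemma}

For $a \in I(J)$ and $x \in X$, let $a_x$ be the image of $a$ in the fiber of $I(J)$ at $x$. It is well known that $x \mapsto \norm{a_x}$ is continuous, and we recall the reason. Upper semicontinuity holds in every $C(X)$-algebra, so $O = \{x : \norm{a_x} < t\}$ is open. The indicator $q$ of $\overline{O}$ is the supremum of the indicators $q_i$ of the clopen subsets of $O$. Thus $aqa^* = \sup_i aq_ia^* \leq t^2$, and $\norm{a_x} \leq t$ on $\overline{O}$. This gives lower semicontinuity.

\begin{theorem}\label{thm:constants}
Let $G$ act on $A$, and let $(J,u,r)$ be an approximate triple satisfying \eqref{eq:new}. Then $r$ is implemented on $I(J)$ by a $C_G(r)$-invariant unitary. If $G$ is an FC-group and $A$ is separable, then such a triple exists if and only if the intersection property fails.
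\end{theorem}

\begin{proof}
Put $\Gamma = C_G(r)$. The essentiality assumption on $J$ implies that $\Gamma$ fixes $p$, so it acts on $I(J)$. Write $\varepsilon_1 = 2\sin\theta$ and $\varepsilon_2 = 2\sin(\varphi/2)$, with $\theta, \varphi/2 \in [0,\pi/2)$. Then \eqref{eq:new} reads
\[ \varphi < \pi - 2\theta \quad \text{and} \quad \varphi < 2\pi/3. \]
Apply Lemma~\ref{lem:KR} to $\Ad u^* \circ \alpha_r|_J$, obtaining $h$. The largest and smallest points of the spectrum of $h_x$ are continuous functions of $x$. Subtracting their mean from $h$ leaves $\Ad e^{ih}$ unchanged. We may therefore assume that they are $\pm\rho(x)$, where $0 \leq \rho(x) \leq \theta$. Put $v = e^{ih}$ and $w = uv$, so that $r$ acts by $\Ad w$ on $I(J)$.

For $s \in \Gamma$, the unitary $s \cdot w$ also implements $r$. So $s \cdot w = c_sw$ for a unitary $c_s \in C(X)$, and $c_{st} = c_s(s \cdot c_t)$. From $c_sv = u^*(s \cdot u)(s \cdot v)$, we get
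\begin{equation}\label{eq:close}
\norm{c_sv - s \cdot v} \leq \varepsilon_2.
\end{equation}
Fix $x \in X$, and write $c_s(x) = e^{i\tau}$ with $\abs{\tau} \leq \pi$. We claim that $\abs{\tau} \leq \varphi$. The extreme spectral values of $h_x$ and $(s \cdot h)_x$ are $\pm\rho$ and $\pm\rho'$, where $\rho = \rho(x)$ and $\rho' = \rho(s^{-1}x)$. The situation is symmetric under exchanging these two elements and replacing $\tau$ by $-\tau$, and also under taking adjoints. So assume that $\rho \geq \rho'$ and $\tau \geq 0$. The point $e^{i(\tau + \rho)}$ lies in the spectrum of $(c_sv)_x$. By \eqref{eq:close} and normality, it is within distance $\varepsilon_2$ of the spectrum of $(s \cdot v)_x$, and thus within arc length $\varphi$ of the arc $\{e^{it} : \abs{t} \leq \rho'\}$. As $\rho' \leq \tau + \rho < 2\pi - \rho'$, this says that
\[ \min\{\tau + \rho - \rho',\ 2\pi - \tau - \rho - \rho'\} \leq \varphi. \]
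The second entry is at least $\pi - 2\theta > \varphi$. Hence $\tau \leq \tau + \rho - \rho' \leq \varphi$, proving the claim.

We may now write $c_s = e^{ib_s}$, with $b_s \in C(X)$ real and $\norm{b_s} \leq \varphi$. The function $b_{st} - b_s - s \cdot b_t$ takes values in $2\pi\Z$ and has norm at most $3\varphi < 2\pi$, so it vanishes. Since $X$ is extremally disconnected, $b = \sup_{t \in \Gamma} b_t$ exists in the lattice $C(X,\mathbb{R})$, and
\[ s \cdot b = \sup_{t \in \Gamma}(b_{st} - b_s) = b - b_s. \]
Therefore $e^{ib}w$ is a $\Gamma$-invariant unitary implementing $r$, and (C1) holds.

For an FC-group, \cite[Theorem~A]{GU} states that the intersection property fails if and only if (C1) holds, and, when $A$ is separable, if and only if there is an approximate triple satisfying \eqref{eq:old}. That inequality forces $\varepsilon_1^2 < 7/4$ and $\varepsilon_2^2 < 2$, so it implies \eqref{eq:new}. This gives the last assertion.
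\end{proof}

\begin{proposition}\label{prop:optimal}
Let $a,b \geq 0$ satisfy $a^2 + b^2 \geq 4$ or $b \geq \sqrt{3}$. Then there is an action of a finite abelian group on a matrix algebra which has a simple crossed product, but admits an approximate triple with $\varepsilon_1 \leq a$ and $\varepsilon_2 \leq b$.
\end{proposition}

\begin{proof}
Let $(\Z/n\Z)^2$ act on $M_n$ by conjugation with the clock and shift matrices $V$ and $W$. A non-trivial group element is implemented only by the multiples of some non-scalar $V^jW^k$, and these are not invariant. By Theorem~\ref{thm:main}, the crossed product is simple. Let $J = M_n$, and let $r$ act by $\Ad V$.

For $n = 3$, the unitary $u = V$ has $\varepsilon_1 = 0$ and $\varepsilon_2 = \sqrt{3}$. For $n = 2$ and $0 \leq \theta \leq \pi/2$, take $u = Ve^{i\theta V} = (\cos\theta)V + i\sin\theta$. Then $\varepsilon_2 = 2\cos\theta$. Also $\varepsilon_1 \leq 2\sin\theta$, since $[e^{i\theta V},y] = i(\sin\theta)[V,y]$. If $a^2 + b^2 \geq 4$, then some $\theta$ satisfies $2\sin\theta \leq a$ and $2\cos\theta \leq b$.
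\end{proof}

\section{Applications and examples}

We end with two consequences of the main theorem, followed by examples showing where its statement cannot be changed.

\subsection{Outer actions and larger groups}

Following Rieffel \cite{Rie}, an action is \emph{purely outer} if no $r \neq e$ acts on a non-zero $r$-invariant ideal $J$ by conjugation with a unitary of $M(J)$. Such an action has no exact triple. So for FC-hypercentral groups, Kishimoto's theorem \cite{Kis81} on outer actions on simple algebras extends to all minimal actions.

\begin{corollary}\label{cor:outer}
If an FC-hypercentral group $G$ acts minimally on a C*-algebra $A$ and the action is purely outer, then $A \rx G$ is simple.
\end{corollary}

\begin{corollary}\label{cor:cstarsimple}
Assume that $G/\FCH(G)$ is C*-simple, and let $G$ act minimally on a unital C*-algebra $A$. Then $A \rx G$ is not simple if and only if its center is non-trivial, if and only if the action has characterization \textup{(C0)}.
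\end{corollary}

\begin{proof}
By Theorem~\ref{thm:prime}, it suffices to show that a trivial center implies simplicity. If the center is trivial, then $B = A \rx \FCH(G)$ is $G$-simple, by \eqref{eq:centers} and Proposition~\ref{prop:hypercenter}. By \cite{Bed}, $A \rx G$ is a reduced twisted crossed product of $B$ by $G/\FCH(G)$. Bryder and Kennedy \cite{BK} proved that a reduced twisted crossed product of a unital C*-algebra by a C*-simple group is simple whenever the algebra has no non-trivial invariant ideals.
\end{proof}

\subsection{The role of the hypotheses}

Without a unit, the element $r$ cannot be required to have finite conjugacy class.

\begin{example}\label{ex:heisenberg}
Let $G$ be the discrete Heisenberg group, let $r \in G$ be non-central, and let $A = c_0(G/\langle r \rangle)$. The action is minimal. Here $\FC(G)$ is the center of $G$, which acts freely on $G/\langle r \rangle$, so (C1) fails. However, if $p$ is the indicator of $C_G(r)/\langle r \rangle$, then $(p,p,r)$ is an exact triple, and the crossed product is not simple.
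\end{example}

Next, Corollary~\ref{cor:outer} fails for the Baumslag--Solitar group $\Z[1/2] \rtimes \Z$. For this group, then, unitaries implementing group elements on ideals of $A$ cannot account for every failure of simplicity.

\begin{example}\label{ex:BS}
Let $M = \bigotimes_{n \in \Z} M_2$, and let $M^{(n)} \subseteq M$ be generated by all factors except the $n$-th. Let $(x_n)_{n \in \Z}$ be an orbit of an irrational rotation $R$ of $\T$, and put
\[ A = \{f \in C(\T,M) : f(x_n) \in M^{(n)} \text{ for all } n \in \Z\}. \]
If $y \in M$ involves only the factors in a finite set $S$, and $f \in C(\T)$ vanishes at $x_n$ for $n \in S$, then $f \otimes y \in A$. So the fiber of $A$ is $M^{(n)}$ at $x_n$, and $M$ elsewhere. All fibers are simple, so the ideals of $A$ are the algebras $A_O = \overline{C_0(O)A}$, for $O \subseteq \T$ open.

Let $\sigma$ be the right shift on $M$, and put $\beta(f) = \sigma \circ f \circ R^{-1}$. For $t \in \Z[1/2]$, the product
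\[ u_t = \bigotimes_{n \in \Z} \diag(1, e^{2\pi i 2^{-n}t}) \]
converges in norm, and $\sigma(u_t) = u_{2t}$. So $\beta$ and the automorphisms $\Ad u_t$ define a minimal action of $G = \Z[1/2] \rtimes \Z$ on $A$.

This action is purely outer. An element outside $\Z[1/2]$ moves every point of $\Prim A = \T$. Suppose instead that $\Ad u_t$ is implemented on $A_O \neq 0$ by a unitary multiplier $v$. Then $v$ is a norm continuous section over $O$, and $v(x) \in \T u_t$ off the orbit, hence on all of $O$. Thus $u_t \in M^{(n)}$, that is, $2^{-n}t \in \Z$, whenever $x_n \in O$. This happens for arbitrarily large $n$, so $t = 0$.

On the other hand, $G$ is amenable, so there is a *-homomorphism $A \rx G \to C(\T,M) \rtimes_\beta \Z$ which is the inclusion on $A$ and sends $\lambda_t$ to $u_t$ for $t \in \Z[1/2]$. Let $f \in C(\T)$ have norm one and vanish at $x_1, \dots, x_k$, and let $y$ be the product of the factors $1, \dots, k$ of $u_1$. Then $f\lambda_1 - f \otimes y$ has norm at least one, while its image has norm at most $2\pi 2^{-k}$. Hence the kernel is non-zero, and $A \rx G$ is not simple.

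The same elements show that the purely outer action of $\Z$ generated by $\Ad u_1$ fails the intersection property. So for non-minimal actions, one cannot insist on $\varepsilon_1 = 0$ in Theorem~\ref{intro:D}.
\end{example}

Finally, one might hope to merge Theorems~\ref{intro:A} and~\ref{intro:C} by showing that the center detects ideals in every quotient. This is false, even for $A = \C$.

\begin{example}
Let $(y_d)_{d \geq 1}$ be a dense sequence of distinct points in the Cantor set $Y$, with complement $Y_0$. Partition each $Y \setminus \{y_d\}$ into clopen sets $(U_{d,n})_{n \geq 1}$. Let $M = \bigotimes_{d,n} M_2$ and $B = C(Y,M)$, and put $\zeta_d = e^{2\pi i 2^{-d}}$. Let $v_{d,n} \in B$ equal $\diag(1,\zeta_d)$ in the factor $(d,n)$ on $U_{d,n}$, and $1$ elsewhere. Put $\beta = \prod_{d,n} \Ad v_{d,n}$ and $D = B \rtimes_\beta \Z$.

The Pauli matrices in the factor $(d,n)$ generate, together with $v_{d,n}$, a finite $\beta$-invariant group, and these groups commute with each other. Let $N$ be generated by all of them and by $C(Y,\{\pm 1\})$. Then $G = N \rtimes_\beta \Z$ satisfies $N \subseteq \FC(G)$, so it is FC-hypercentral, and $D$ is a quotient of $C^*(G)$.

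For $y \in Y_0$, the product $v(y) = \prod_{d,n} v_{d,n}(y)$ converges in norm and implements $\beta$ on the fiber at $y$. So the $m$-th Fourier coefficient $b \in B$ of a central element of $D$ satisfies $b(y) \in \C v(y)^{-m}$ on $Y_0$. For $y \in Y_0 \cap U_{d,n}$, the commutator of $b(y)$ with the flip matrix in the factor $(d,n)$ has norm $\abs{1 - \zeta_d^m}\norm{b(y)}$. As $y \to y_d$, we have $n \to \infty$ and $b(y) \to b(y_d)$, so this commutator tends to zero. If $m \neq 0$, then $b(y_d) = 0$ for all large $d$, and hence $b = 0$. Thus $Z(D) = C(Y)$.

The *-homomorphism $D \to \prod_{Y_0} M$ which evaluates $B$ and sends $\lambda_1$ to $(v(y))_y$ is injective on $C(Y)$. Let $f$ be the indicator of a non-empty clopen set avoiding $y_1, \dots, y_k$. Then $a = f\prod_{d \leq k}\prod_n v_{d,n}$ is a finite product, so $a \in B$. The element $f\lambda_1 - a$ has norm at least one, while its image has norm at most $2\pi 2^{-k}$. The kernel is therefore a non-zero ideal of $D$ containing no non-zero central element.
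\end{example}

\end{document}
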